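\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Genericity of three-fold minimal self-joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that a generic totally transitive homeomorphism of the Cantor set has topological minimal self-joinings of order two, and King proved that order four never occurs. We show that order three is generic. More generally, we find all exponents for which the orbit closures of $T^{\ell_1}\times\dots\times T^{\ell_d}$ can all be products of off-diagonals, and show that a generic system realizes every one of these cases. After a null set is discarded it has minimal self-joinings of all orders and for all exponents. On the other hand, it is not three-fold topologically mixing.

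We also prove that every non-atomic ergodic system of zero entropy has a uniquely ergodic model with three-fold minimal self-joinings, and we remove the $G_\delta$ hypothesis from Hochman's correspondence between measure-theoretic and topological genericity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Genericity and Self-Joinings}

How independent of one another are the orbits of a typical dynamical system? Let $T$ be a homeomorphism of a compact metric space $X$ without isolated points. One says that $T$ has \emph{$d$-fold (topological) minimal self-joinings} if, whenever $x_1,\dots,x_d$ lie on distinct orbits, the orbit of $(x_1,\dots,x_d)$ under $T\times\dots\times T$ is dense in $X^d$. Orbits are two-sided unless we say otherwise. For $d=2$ such a system is also called \emph{doubly minimal}.

The notion was proposed by del Junco \cite{dJ} as a counterpart of Rudolph's measure-theoretic one \cite{R}. King \cite{K} constructed the first doubly minimal system, showed that order two does not imply order three, and proved that order four is impossible. Weiss \cite{W} showed that doubly minimal systems have zero entropy and that they provide models for all non-atomic ergodic systems of zero entropy. Huang and Ye \cite{HY} showed that they are subshifts. Recently Bitar, Donoso and Petite \cite{BDP} extended King's bound to other acting groups, and Kanigowski, Kasprzak and Lorenzo-Laguno \cite{KKL} showed that all orders occur for flows and for some infinitely generated groups. For a single homeomorphism these results leave order three undecided, and we know of no earlier example.

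As usual, a property is \emph{generic} in a Polish space if it holds on a residual set. We work in the Polish space $\cT$ of totally transitive homeomorphisms of the Cantor set $K$. Hochman \cite[Theorem 1.2]{H} proved that a generic member of $\cT$ is, among other things, minimal, uniquely ergodic, strongly mixing and doubly minimal. Related results were later obtained for subshifts by Pavlov and Schmieding \cite{PS} and for subsystems of Smale spaces by Flores-Concha \cite{FC}. Our purpose is to find the exact order of the mixing and of the minimal self-joinings in Hochman's theorem.

\subsection{New Results for Totally Transitive Systems}

Let $\ell=(\ell_1,\dots,\ell_d)$ be a vector of nonzero integers and write
\[
T_\ell=T^{\ell_1}\times\dots\times T^{\ell_d}.
\]
Call $x\in K^d$ \emph{free} if $x_i$ and $x_j$ lie on different $T$-orbits whenever $i\neq j$ and $\ell_i=\ell_j$. We say that $T$ has \emph{minimal $\ell$-joinings} if every free tuple has a dense $T_\ell$-orbit. The case $\ell=(1,\dots,1)$ is that of $d$-fold minimal self-joinings.

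Since there are infinitely many orbits, the property passes to subvectors of $\ell$. It therefore describes every orbit closure of $T_\ell$. That of $x$ is the \emph{product of off-diagonals} consisting of the $y\in K^d$ such that $y_j=T^my_i$ whenever $\ell_i=\ell_j$ and $x_j=T^mx_i$.

We say that a set of indices \emph{contains two pairs} if it has four distinct members $i,j,i',j'$ with $\ell_i=\ell_j$ and $\ell_{i'}=\ell_{j'}$. The two common values may coincide.

\begin{thm}\label{thm:main}
Let $\ell$ be a vector of $d$ nonzero integers.
\begin{enumerate}
\item If $\{1,\dots,d\}$ does not contain two pairs, then a generic $T\in\cT$ has minimal $\ell$-joinings. In particular, three-fold minimal self-joinings are generic.
\item If $\{1,\dots,d\}$ contains two pairs, then no homeomorphism of $K$ has minimal $\ell$-joinings.
\end{enumerate}
\end{thm}

The case $\ell=(1,1)$ of (1) is Hochman's, and the case of distinct positive exponents follows from it by a theorem of Auslander and Markley \cite{AM}. Part (2) is King's theorem together with an easy variant of it. The next theorem, which contains part (1), says how large the failure is in the remaining cases.

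\begin{thm}\label{thm:all}
A generic $T\in\cT$ has the following properties.
\begin{enumerate}
\item There is an invariant Borel set $E\subseteq K$, null for every invariant measure, such that for every $d$ and $\ell$, a free tuple $x$ has a dense $T_\ell$-orbit unless $\{i:x_i\in E\}$ contains two pairs.
\item No meagre set can take the place of $E$.
\item For any pairwise disjoint clopen sets $U_1,U_2,U_3$ and any integers $a_1,a_2,a_3$, there are infinitely many $n>0$ with
\[
T^{-a_1n}U_1\cap T^{-a_2n}U_2\cap T^{-a_3n}U_3=\emptyset .
\]
\end{enumerate}
\end{thm}

Thus a free tuple made of three arbitrary points and any number of points outside $E$ has a dense orbit. Del Junco \cite{dJ} constructed systems having minimal joinings for all exponents outside a meagre set. The proof of (2) shows that this is incompatible with double minimality. By (3), the generic system is strongly mixing but not three-fold mixing. Individual examples of this behavior have long been known \cite{GoM}.

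The proof of (1) rests on the following idea. We approximate $T$ by graphs in which paths can merge at only one vertex and can separate at only one other vertex, these two vertices being far apart. The graphs are labelled at random. If a tuple avoids an open set, the randomness forces some of its coordinates to travel together in the near future, and some to travel together in the near past. In a smallest counterexample the first group has to be close to the merging vertex and the second close to the separating vertex. The two groups are then disjoint, which requires four points.

\subsection{Models and the Correspondence Theorem}

The same construction extends Weiss's theorem from order two to order three.

\begin{thm}\label{thm:models}
Every ergodic zero-entropy automorphism of a non-atomic Lebesgue space is isomorphic to a minimal, uniquely ergodic $T\in\cT$ satisfying part (1) of theorem \ref{thm:all}. In particular, $T$ has three-fold minimal self-joinings.
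\end{thm}

Let $\cA$ be the automorphism group of $[0,1]$ with Lebesgue measure. For an isomorphism-invariant property $\mathbf P$ of measure-preserving systems, let $\widetilde{\mathbf P}$ be the topological property of having an invariant measure with $\mathbf P$. Hochman \cite[Theorem 1.4]{H} showed that $\widetilde{\mathbf P}$ is generic in $\cT$ if $\mathbf P$ defines a dense $G_\delta$ in the space of shift-invariant measures over the Hilbert cube. He asked whether genericity of $\mathbf P$ is enough. Genericity in that space is the same as genericity in $\cA$ \cite{GK}, so the following answers the question.

\begin{thm}\label{thm:corr}
An arbitrary isomorphism-invariant property $\mathbf P$ is generic in $\cA$ if and only if $\widetilde{\mathbf P}$ is generic in $\cT$.
\end{thm}

This is a softer result than the others. Its proof applies to $\cT$ the method of models of Foreman \cite{F} and of Gao and Hill \cite{GH}.

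By \cite[Theorem 1.3]{H}, all of our genericity statements about $\cT$ hold also for the totally transitive subsystems of the shift over the Hilbert cube.

\subsection{Organization and Notation}

Section \ref{sec:def} contains definitions and section \ref{sec:approx} the random construction. Part (3) of theorem \ref{thm:all} is proved in section \ref{sec:mixing}, which depends only on section \ref{sec:def}. The other two parts and theorem \ref{thm:main} are proved in section \ref{sec:msj}, and theorems \ref{thm:models} and \ref{thm:corr} in section \ref{sec:measure}. Section \ref{sec:closing} has some remarks and questions. The following symbols are used throughout.

\begin{center}
\begin{tabular}{c|l}
$\cT$ & The totally transitive homeomorphisms of the Cantor set $K$.\\ \hline
$\cA$ & The automorphisms of $([0,1],\lambda)$, with the weak topology.\\ \hline
$\cP,\cQ$ & Clopen partitions of $K$. The atom containing $x$ is $\cP(x)$.\\ \hline
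$G(T,\cP)$ & The transition graph of $T$ on $\cP$. See section \ref{sub:graphs}.\\ \hline
$[\cP,G]$ & The set of $T\in\cT$ with $G(T,\cP)=G$.\\ \hline
$\Theta,u,v$ & A theta graph, its merge and its fork. See section \ref{sub:theta}.\\ \hline
$L,R,N$ & The three scales of a stage. See section \ref{sub:stages}.
\end{tabular}
\end{center}

\section{Definitions}\label{sec:def}

\subsection{The Space of Totally Transitive Systems}\label{sub:T}

A homeomorphism $T$ is \emph{totally transitive} if $T^n$ has a dense orbit for every $n>0$. We give $\cT$ the topology of uniform convergence. We use the following facts from \cite[Theorem 1.2 and section 6]{H}. The space $\cT$ is Polish. Its minimal, uniquely ergodic members form a dense $G_\delta$ set $\cT_0$. The conjugacy class of each member of $\cT_0$ is dense in $\cT$.

\subsection{Graphs and Partitions}\label{sub:graphs}

Graphs are finite and directed, with loops allowed but without multiple edges. We write $|G|$ for the number of vertices of $G$. The length of a walk is its number of steps. A graph $G$ is \emph{primitive} if there is a $p\geq2$ such that from any vertex to any vertex there are walks of every length $\geq p$. We write $p(G)$ for the least such $p$. A \emph{cover} is a graph homomorphism which is onto on edges.

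A \emph{partition} is a finite partition of $K$ into nonempty clopen sets. The graph $G(T,\cP)$ has vertex set $\cP$, and an edge $P\to P'$ when $TP\cap P'\neq\emptyset$. The \emph{$\cP$-itinerary} of $x$ is the walk $n\mapsto\cP(T^nx)$. Describing Cantor systems by such graphs is standard \cite{GaM,AGW}, and so is the next lemma.

\begin{lem}\label{lem:graphs}
Let $G$ be a graph whose vertex set is a partition $\cP$.
\begin{enumerate}
\item The set $[\cP,G]$ is open. A given neighborhood of $T\in\cT$ contains $[\cP,G(T,\cP)]$ as soon as $\mesh\cP$ is small enough.
\item The set $[\cP,G]$ is nonempty if and only if $G$ is primitive.
\item If $\phi:H\to G$ is a cover of primitive graphs, then the vertices of $H$ can be identified with the atoms of a partition $\cQ$ in such a way that $Q\subseteq\phi(Q)$ for $Q\in\cQ$. Then $\emptyset\neq[\cQ,H]\subseteq[\cP,G]$.
\end{enumerate}
\end{lem}

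\begin{proof}
(1) For clopen $P$ the set $TP$ is locally constant in $T$, which gives openness. If $T$ and $T'$ have the same graph on $\cP$, then for each $x$ there is a $y\in\cP(x)$ with $Ty\in\cP(T'x)$. So $Tx$ is within $\mesh T\cP+\mesh\cP$ of $T'x$.

(2) If $T\in[\cP,G]$, then for every $n$ any two vertices are joined by a walk whose length is a positive multiple of $n$. Hence $G$ is primitive. Conversely, let $G$ be primitive and let $X_G$ be its space of bi-infinite walks. The shift on the Cantor set $X_G\times K^\Z$ is mixing. Identify this set with $K$ by a homeomorphism taking $\{(\eta,y):\eta(0)=P\}$ onto $P$ for each $P\in\cP$. The shift becomes a member of $[\cP,G]$.

(3) Split each atom $P$ into $|\phi^{-1}P|$ nonempty clopen sets. For every $T$, the graph $G(T,\cP)$ is the image of $G(T,\cQ)$ under $\phi$.
\end{proof}

\section{Approximation by Theta Graphs}\label{sec:approx}

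\subsection{Theta Graphs}\label{sub:theta}

Let $N\geq2$. A \emph{theta graph of size $N$} consists of two vertices, the \emph{merge} $u$ and the \emph{fork} $v$, and finitely many directed paths between them, called \emph{arcs}. The arcs have disjoint interiors and lengths at least $N$. Exactly one arc, the \emph{trunk}, goes from $u$ to $v$. The others, the \emph{return arcs}, go from $v$ to $u$. We call $u$ and $v$ the \emph{junctions}. The \emph{height} of any other vertex is its distance from the beginning of its arc. Two properties are immediate.
\begin{enumerate}
\item[(T1)] Distinct visits of a walk to the junctions are at least $N$ steps apart.
\item[(T2)] Suppose that several walks agree at time $n$. If they do not all agree at time $n+1$, then at time $n$ they are at $v$. If they do not all agree at time $n-1$, then at time $n$ they are at $u$.
\end{enumerate}

\subsection{Saturated Covers}

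Let $G$ be primitive, let $p=p(G)$, and let $\Theta$ be a theta graph. A \emph{$(k,L)$-configuration} is a list of $d\leq k$ sequences of vertices $w_i(s)$, $0\leq s<L$, such that each $w_i$ stays in the interior of one arc of $\Theta$ and
\[
\text{the height of }w_i(s)\text{ is }h_i+\ell_is,\qquad 0<|\ell_i|\leq k.
\]
Join $i$ to $j$ if $w_i$ and $w_j$ lie on the same arc, $\ell_i=\ell_j$, and $|h_i-h_j|<p$. The connected components of $\{1,\dots,d\}$ are the \emph{clusters}. A \emph{target} is a list $P_1,\dots,P_d$ of vertices of $G$ such that for each cluster $C$ there is a bi-infinite walk $\eta_C$ in $G$ with $\eta_C(h_i)=P_i$ for all $i\in C$.

A homomorphism $\phi:\Theta\to G$ is \emph{$(k,L)$-saturated} if for every $(k,L)$-configuration and each of its targets there is an $s$ with $\phi(w_i(s))=P_i$ for all $i$. Saturation plays the role which approximately random sets play in \cite{W} and \cite[section 9]{H}.

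\begin{prop}\label{prop:random}
Let $G$ be primitive, $k\geq2$ and $0<\eps\leq1$. There is a $c>0$ such that the following holds for all large $L$. Let $\Theta$ be a theta graph of size $L+2$ with $|\Theta|\leq e^{cL}$, and let $\psi:\Theta\to G$ be a homomorphism. Then there is a $(k,L)$-saturated cover $\phi:\Theta\to G$ which, on any arc of length $n$, differs from $\psi$ at no more than $\eps n$ vertices.
\end{prop}

\begin{proof}
Put $p=p(G)$ and
\[
B=\lceil4k^2p/\eps\rceil,\qquad q=|G|^{-2Bk},\qquad c=\frac{q}{12Bk^3}.
\]
Cut each arc into consecutive \emph{blocks} with lengths in $[B,2B)$. Set $\phi=\psi$ at the cut points, which include the junctions. Independently on each block, choose $\phi$ uniformly among the walks which have the prescribed endpoints and differ from $\psi$ at no more than $2kp$ vertices. Every outcome is a homomorphism, and it is as close to $\psi$ as required because $2kp/B\leq\eps$.

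Fix a configuration and a target. Distances will be measured along arcs. Call $s$ \emph{good} if
\begin{enumerate}
\item[(a)] each $w_i(s)$ is at distance at least $p$ from the cut points of its arc, and
\item[(b)] $w_i(s)$ and $w_j(s)$ are at distance at least $p$ whenever they lie on the same arc and $\ell_i\neq\ell_j$.
\end{enumerate}
Each $w_i$ comes closer than $p$ to at most $(kL+2p)/B+1$ cut points, and to each of them for at most $2p$ values of $s$. So (a) excludes at most $L/2+O(1)$ values. Condition (b) excludes at most $2p$ values for each pair $i,j$. For large $L$ there are therefore at least $L/3$ good values.

Let $s$ be good, and let $A_s$ be the event that $\phi(w_i(s))=P_i$ for all $i$. We claim that some outcome belongs to $A_s$. For each cluster $C$, consider the segment spanned by the vertices $w_i(s)$, $i\in C$. Consecutive vertices of one cluster are less than $p$ apart, while vertices of different clusters on the same arc are at least $p$ apart. So the segments are at distance at least $p$ from each other and from the cut points. Label the segment of $C$ by the translate of $\eta_C$ which puts $P_i$ at $w_i(s)$. Keep $\psi$ at every vertex which is not closer than $p$ to some $w_i(s)$. Each remaining gap lies between two labelled vertices at distance at least $p$, and can be filled in by primitivity. At most $2kp$ labels have changed, none of them at a cut point. This proves the claim.

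The event $A_s$ depends on at most $k$ blocks, each with at most $|G|^{2B}$ possible labellings. So its probability is at least $q$. Each $w_i$ visits a given block at most $2B$ times, so $A_s$ shares a block with at most $2Bk^2$ of these events, itself included. Choosing greedily, we find at least $L/(6Bk^2)$ good values whose events depend on disjoint sets of blocks. The probability that none of them occurs is at most
\[
\exp\big(-qL/(6Bk^2)\big)=e^{-2kcL}.
\]
There are at most $k(2k|G|e^{cL})^k$ choices of a configuration and a target. Hence for large $L$ some outcome is saturated.

Finally, a saturated $\phi$ is a cover. Indeed, every edge of $G$ is a target for the configuration on the trunk with $d=2$, $\ell_1=\ell_2=1$, $h_1=1$ and $h_2=2$.
\end{proof}

\subsection{Stages}\label{sub:stages}

Let $T\in\cT$ and $k\geq2$. A \emph{stage of order $k$} for $T$ consists of a partition $\cP$, a refinement $\cQ$ of it, and an integer $L$, such that with
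\[
G=G(T,\cP),\qquad\Theta=G(T,\cQ),\qquad R=(k+2)^2L,\qquad N=2^{k+2}R
\]
the following hold:
\begin{enumerate}
\item[(S1)] $\mesh\cP<1/k$ and $L\geq k\,p(G)$;
\item[(S2)] $\Theta$ is a theta graph of size $N$;
\item[(S3)] the map $\Theta\to G$ given by inclusion of atoms is $(k,L)$-saturated.
\end{enumerate}
Let $\cU_k$ be the set of $T\in\cT$ which have a stage of order $k$.

\begin{prop}\label{prop:stages}
The set $\cU_k$ is open and dense in $\cT$.
\end{prop}

\begin{proof}
A stage for $T$ is a stage for every member of $[\cQ,\Theta]$, so $\cU_k$ is open. Now let $[\cP,G]$ be nonempty, with $\mesh\cP<1/k$. For large $L$, take the theta graph $\Theta$ with a trunk of length $N$ and two return arcs of lengths $N$ and $N+1$. Its two cycles have coprime lengths, so it is primitive. It has a homomorphism to $G$ because $N\geq p(G)$, and $|\Theta|=3N$ is linear in $L$. Proposition \ref{prop:random} gives a saturated cover $\Theta\to G$. Lemma \ref{lem:graphs} then gives $\emptyset\neq[\cQ,\Theta]\subseteq[\cP,G]\cap\cU_k$.
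\end{proof}

\section{Mixing}\label{sec:mixing}

Here we use covers which are nearly periodic rather than random.

\begin{proof}[Proof of theorem \ref{thm:all}(3)]
Fix the sets $U_i$, the integers $a_i$ and an integer $n_0$. There are countably many such choices. The set of $T\in\cT$ for which the intersection is empty for some $n>n_0$ is open, so it suffices to show that it is dense.

Let $[\cP,G]$ be nonempty, with each $U_i$ a union of atoms of $\cP$. For large $q$ there are closed walks $b,c$ in $G$, based at the same vertex and of lengths $q$ and $q+1$, each of which uses every edge. Put $n=2q+1$, which we may assume exceeds $n_0$, and take $r>2\max|a_i|$. The closed walks
\[
(bc)^rb\qquad\text{and}\qquad(bc)^{r+1}b
\]
have coprime lengths, and each has period $n$ as a word in the vertices. They define a cover $H\to G$, where $H$ is the primitive graph formed by two cycles with one common vertex. Let $[\cQ,H]\subseteq[\cP,G]$ be given by lemma \ref{lem:graphs}.

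For $T\in[\cQ,H]$, the $\cP$-itinerary of any $x$ is a concatenation of these two words. The three times $a_in$ lie in an interval of length less than $rn$, which meets at most two terms of the concatenation. Two of the times therefore fall in the same term, and so $\cP(T^{a_in}x)=\cP(T^{a_jn}x)$ for some $i\neq j$. Since $U_i\cap U_j=\emptyset$, the point $x$ is not in the intersection.
\end{proof}

\section{Minimal Self-Joinings}\label{sec:msj}

\subsection{Dense Orbits}

By proposition \ref{prop:stages}, the first parts of theorems \ref{thm:main} and \ref{thm:all} are consequences of the following.

\begin{thm}\label{thm:criterion}
Every $T\in\bigcap_{k\geq2}\cU_k$ satisfies part (1) of theorem \ref{thm:all}.
\end{thm}

Fix such a $T$, and a stage $(\cP_k,\cQ_k,L_k)$ of each order $k$. We omit the subscript when only one stage is involved.

We first examine a tuple $x\in K^d$ whose $T_\ell$-orbit misses a product $U_1\times\dots\times U_d$ of nonempty clopen sets. Take $k$ so large that $k\geq d$, that $k\geq|\ell_i|$ for all $i$, and that each $U_i$ is a union of atoms of $\cP$. Let $\gamma_i$ be the $\cQ$-itinerary of $x_i$.

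Call $t\in\Z$ \emph{quiet} if, for each $i$, the walk $\gamma_i$ visits no junction between the times $\ell_it$ and $\ell_i(t+L-1)$ inclusive. A quiet $t$ determines the $(k,L)$-configuration $w_i(s)=\gamma_i(\ell_i(t+s))$, in which $h_i$ is the height of $\gamma_i(\ell_it)$.

\begin{lem}\label{lem:quiet}
There are quiet times $t^-<0<t^+$ with $2L\leq|t^\pm|\leq(k+2)L$. The configuration of any quiet time has a cluster $C$ with $\bigcap_{i\in C}T^{-h_i}U_i=\emptyset$.
\end{lem}

\begin{proof}
By (T1), each $\gamma_i$ visits a junction at most once during $[-R,R]$. Since $k(k+3)L\leq R$, it prevents at most one of the $k+1$ times $2L,3L,\dots,(k+2)L$ from being quiet. As $d\leq k$, one of them is quiet. The same argument applies to their negatives.

Suppose that for each cluster $C$ there is a point $z_C\in\bigcap_{i\in C}T^{-h_i}U_i$. For $i\in C$ put $P_i=\cP(T^{h_i}z_C)\subseteq U_i$. The $\cP$-itineraries of the points $z_C$ show that $P_1,\dots,P_d$ is a target. By (S3) the orbit of $x$ enters $P_1\times\dots\times P_d$, a contradiction.
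\end{proof}

A cluster as in the lemma has at least two members. Taking $d=1$, we conclude that every nonzero power of $T$ is minimal.

\begin{lem}\label{lem:orbits}
If $y$ and $z$ lie on different orbits, then for all large $k$ their $\cQ_k$-itineraries are not shifts of one another.
\end{lem}

\begin{proof}
Suppose that for infinitely many $k$ the points $z$ and $T^{m(k)}y$ have the same $\cQ_k$-itinerary, and let $j$ be one such $k$. For all sufficiently large such $k$, the partition $\cQ_k$ refines $\cQ_j$, so $T^{m(k)}y$ and $T^{m(j)}y$ have the same $\cQ_j$-itinerary. This itinerary is not periodic, because the nonzero powers of $T$ are minimal. Hence $m(k)=m(j)$. Letting $k\to\infty$ gives $z=T^{m(j)}y$.
\end{proof}

We return to the tuple $x$. An \emph{obstruction at time $t$} is a nonempty set $C$ of indices on which $\ell_i$ has a constant value $a$, together with integers $m_i\in[-L,L]$ for $i\in C$, such that
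\begin{equation}\label{eq:empty}
\bigcap_{i\in C}T^{-m_i}U_i=\emptyset
\end{equation}
and such that the \emph{aligned walks}
\[
\delta_i(n)=\gamma_i(n-m_i),\qquad i\in C,
\]
all agree at $n=at$. By \eqref{eq:empty} we have $|C|\geq2$.

\begin{lem}\label{lem:proper}
If $x$ is free and $k$ is large, then at every quiet time $t$ there is an obstruction with $C\neq\{1,\dots,d\}$.
\end{lem}

\begin{proof}
Take the cluster $C$ of lemma \ref{lem:quiet}, choose $j\in C$, and set $m_i=h_i-h_j$. Then $|m_i|<k\,p(G)\leq L$, and every $\delta_i(at)$ is the vertex of height $h_j$ on the arc of the cluster. So we have an obstruction, and we are done unless $C=\{1,\dots,d\}$.

In that case all the exponents equal $a$, so the $x_i$ lie on different orbits. By lemma \ref{lem:orbits} the aligned walks are not identical. The maximal interval around $at$ on which they all agree therefore has a finite endpoint. By (T2), immediately beyond this endpoint there is an interval $I$ of $N-1$ integers during which each $\delta_i$ stays in the interior of a return arc. At least two return arcs are used, and walks which use the same arc agree on $I$.

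Remove $L$ integers from each end of $I$. At least $kL$ consecutive integers remain, and they include $at',a(t'+1),\dots,a(t'+L-1)$ for some $t'$. Since $\gamma_i(n)=\delta_i(n+m_i)$, the time $t'$ is quiet. Let $C'$ be the cluster which lemma \ref{lem:quiet} provides for $t'$. Its members use a single arc, so $C'\neq\{1,\dots,d\}$. Their heights satisfy $h'_i-h'_{i'}=m_i-m_{i'}$, so \eqref{eq:empty} holds with $C'$ in place of $C$. Thus $C'$, with the same integers $m_i$, is an obstruction at the original time $t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:criterion}]
Let $E_k$ be the set of points whose $\cQ_k$-itinerary visits a junction during $[-R_k,R_k]$. By (T1), an invariant probability measure $\mu$ gives the two junctions total mass at most $1/N_k$. Hence $\mu(E_k)\leq(2R_k+1)/N_k\leq2^{-k}$. By the Borel--Cantelli lemma, the invariant set
\[
E=\bigcup_{n\in\Z}T^n\Big(\limsup_{k\to\infty}E_k\Big)
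\]
is null for $\mu$.

Suppose that the theorem fails for this $E$, and take a counterexample with $d$ minimal. So $x$ is free, the set $\{i:x_i\in E\}$ does not contain two pairs, and the $T_\ell$-orbit of $x$ misses a product $U_1\times\dots\times U_d$ of nonempty clopen sets. The first two conditions pass to subtuples. For each nonempty proper subset $C$ of the indices there is therefore a time $t_C$ with
\[
T^{\ell_it_C}x_i\in U_i\qquad\text{for all }i\in C.
\]
Fix $k$ large enough for lemmas \ref{lem:quiet} and \ref{lem:proper}. Take it also so large that all the numbers $|\ell_it_C|$ are at most $L$, and that $x_i\notin E_k$ whenever $x_i\notin E$.

We claim that the aligned walks of an obstruction with $C\neq\{1,\dots,d\}$ cannot agree throughout $[-2L,2L]$. Suppose that they do. Put $n=at_C$, choose $j\in C$, and let $z=T^{n-m_j}x_j$. Then for each $i\in C$,
\[
\cQ(T^{m_i}z)=\delta_j(n+m_i)=\delta_i(n+m_i)=\gamma_i(n)\subseteq U_i .
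\]
This contradicts \eqref{eq:empty} and proves the claim.

Let $t$ be one of the quiet times $t^\pm$, and take an obstruction $C$ at time $t$ as in lemma \ref{lem:proper}. Its aligned walks agree at time $at$, where $2L\leq|at|\leq R-L$, and they disagree somewhere in $[-2L,2L]$. If $at<0$, then by (T2) they all visit $v$ between the times $at$ and $2L$. If $at>0$, they all visit $u$ between the times $-2L$ and $at$. Consequently, for every $i\in C$,
\begin{equation}\label{eq:visit}
\text{during }[-R,R]\text{ the walk }\gamma_i\text{ visits }
\begin{cases}v&\text{if }\ell_it<0,\\ u&\text{if }\ell_it>0.\end{cases}
\end{equation}
In particular $x_i\in E_k$, and so $x_i\in E$.

Let $C^-$ and $C^+$ be the sets obtained for $t^-$ and $t^+$. If $i$ belonged to both, then by \eqref{eq:visit} the walk $\gamma_i$ would visit both junctions during $[-R,R]$. This contradicts (T1), since $N>2R$. Thus $C^-$ and $C^+$ are disjoint subsets of $\{i:x_i\in E\}$. Each has at least two members, and $\ell_i$ is constant on each. So $\{i:x_i\in E\}$ contains two pairs, a contradiction.
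\end{proof}

\subsection{Sharpness}

The negative results use asymptotic pairs, as King's does \cite{K}. Fix a partition $\{A,A^c\}$ of $K$, and put $W=A\times A^c\times A\times A^c$. In this subsection itineraries refer to this partition.

\begin{lem}\label{lem:asymptotic}
A doubly minimal homeomorphism of $K$ has two points on different orbits whose itineraries agree at all $n\geq0$. The same holds for $n\leq0$.
\end{lem}

\begin{proof}
The system is minimal, so the itineraries form a minimal subshift $Y$. This subshift is infinite, since otherwise it would be a nontrivial cycle and $T\times T$ would have no dense orbit. It is a classical fact that an infinite subshift contains two distinct points which agree on a prescribed half-line. If they were shifts of one another they would be eventually periodic in that direction, and $Y$ would contain a periodic point. Now lift them to $K$.
\end{proof}

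\begin{proof}[Proof of theorem \ref{thm:main}(2)]
Passing to a subvector, suppose that $T$ has minimal $(a,a,b,b)$-joinings. If $a=b$, then $T$ has four-fold minimal self-joinings, which is impossible by King's theorem (\cite{K}; see also \cite[Theorem D]{BDP}).

Suppose that $a\neq b$. Since $T$ has minimal $(a,a)$-joinings, it is doubly minimal. By lemma \ref{lem:asymptotic}, choose $x_1,x_2$ on different orbits whose itineraries agree when $an\geq0$, and $x_3,x_4$ on different orbits whose itineraries agree when $bn\leq0$. The tuple $x$ is free, and its $T_\ell$-orbit misses $W$.
\end{proof}

Part (2) of theorem \ref{thm:all} follows from the next proposition.

\begin{prop}\label{prop:eight}
Let $T$ be a doubly minimal homeomorphism of $K$ and let $E\subseteq K$ be meagre. Then there are eight points outside $E$, on distinct orbits, whose orbit in $K^8$ is not dense.
\end{prop}

\begin{proof}
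Let $D\subseteq K^2$ be the set of pairs whose itineraries agree at all sufficiently large times. It is invariant under $T\times T$, so it is dense by lemma \ref{lem:asymptotic} and double minimality. Let $Z\subseteq K^4$ be the closed set of points whose orbit misses $W$ at all times $n\geq0$. Let $Z_0$ be the closure of $Z\cap(D\times D)$. It is compact and contains the diagonal.

Let $x\in Z\cap(D\times D)$. The forward orbit of $(x_3,x_4)$ visits $A\times A^c$ only finitely often. Hence $(y_1,y_2,x_3,x_4)\in Z$ for all $(y_1,y_2)$ in an open neighborhood of $(x_1,x_2)$. Since $D$ is dense, all these points lie in $Z_0$. The same holds with the two pairs exchanged. So inside any nonempty relatively open subset of $Z_0$, we can let any one coordinate range over an open subset of $K$ while the others stay fixed.

It follows that the closed sets $\{x_i=T^mx_j\}$, for $i\neq j$, are nowhere dense in $Z_0$. So are the sets $\{x_i\in F\}$ with $F\subseteq K$ closed and nowhere dense. By Baire's theorem, some point of $Z$ has its coordinates outside $E$ and on distinct orbits.

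Add these four orbits to $E$ and repeat the argument for $T^{-1}$. The orbit of the resulting eight-tuple misses $W\times W$.
\end{proof}

\section{Connections with Measure-Preserving Systems}\label{sec:measure}

\subsection{Models of Zero-Entropy Systems}

Fix an ergodic $S\in\cA$ of zero entropy. Let $\cJ$ be the set of pairs $(T,f)$ where $T\in\cT$ and $f:[0,1]\to K$ is a measurable map, taken modulo null sets, with $fS=Tf$. Give the maps $f$ the topology of convergence in measure. The condition $fS=Tf$ is closed, so $\cJ$ is Polish. The sets
\[
\mathcal N(\cP,\eps)=\{(T',f')\in\cJ:\ T'\in[\cP,G(T,\cP)],\ \lambda(\cP\circ f'\neq\cP\circ f)<\eps\}
\]
are open, and they shrink to $(T,f)$ as $\mesh\cP$ and $\eps$ tend to $0$.

Let $\cJ_0$ consist of the pairs for which $f$ is an isomorphism onto $(K,f_*\lambda)$. Equivalently, every dyadic interval can be approximated in measure by sets $f^{-1}U$ with $U$ clopen. So $\cJ_0$ is a $G_\delta$. A \emph{$G$-coding} is a measurable map $g$ from $[0,1]$ to the vertices of a graph $G$ such that $g(\omega)\to g(S\omega)$ is almost surely an edge.

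\begin{lem}\label{lem:realize}
Let $G$ be a primitive graph on a partition $\cP$ and let $g$ be a $G$-coding. Then there is a $(T,f)\in\cJ_0$ with $T\in[\cP,G]$ and $\cP\circ f=g$. In particular, $\cJ_0$ is nonempty and dense in $\cJ$.
\end{lem}

\begin{proof}
Let $T$ be the shift on $X_G\times K^\Z$, identified with $K$ as in lemma \ref{lem:graphs}. Choose a Borel injection $\iota:[0,1]\to K$ and put
\[
f(\omega)=\big((g(S^n\omega))_{n\in\Z},\,(\iota(S^n\omega))_{n\in\Z}\big).
\]
This proves the first statement. Nonemptiness follows by taking the trivial partition. Density follows because $\cP\circ f$ is a $G(T,\cP)$-coding for every $(T,f)\in\cJ$.
\end{proof}

In the next lemma, distributions on $\cP$ are compared in total variation.

\begin{lem}\label{lem:relative}
Let $(T,f)\in\cJ$, $k\geq2$, $\mesh\cP<1/k$ and $0<\eps<1/2$. Let $\rho$ be the distribution of $g=\cP\circ f$. There is a nonempty open subset of $\mathcal N(\cP,4\eps)$ whose members $(T',f')$ have the following two properties: $T'\in\cU_k$, and every $T'$-invariant probability measure gives $\cP$ a distribution within $4\eps$ of $\rho$.
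\end{lem}

\begin{proof}
Write $G=G(T,\cP)$ and $p=p(G)$, and let $n$ be large. Consider the names $(g(S^j\omega))_{|j|<2n}$, which are walks in $G$. By the Shannon--McMillan theorem and the ergodic theorem, there is a set of $e^{o(n)}$ \emph{typical} names, of total probability greater than $1-\eps$, in which every subword of at least $n$ letters has letter frequencies within $\eps$ of $\rho$. Let $\cW$ be the set of subwords $w$ of typical names whose number of letters $|w|$ lies in $[n,2n)$. Then $|\cW|=e^{o(n)}$, and every value of $|w|$ in this range occurs.

Choose a measurable set $F$ which is maximal, modulo null sets, subject to $F,SF,\dots,S^{n-1}F$ being disjoint. Since $S$ is aperiodic, the visits to $F$ cut almost every orbit into \emph{columns} of between $n$ and $2n-1$ points. If a column contains a point with a typical name, then the word which $g$ spells along it lies in $\cW$. So the columns whose words are not in $\cW$ have total measure less than $\eps$.

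Let $M=\lfloor\eps n\rfloor$. Form a theta graph $\Theta$ of size $M$ with a trunk of length $M$ and, for each $w\in\cW$, a return arc of length $|w|-M$. The trunk and this arc form a cycle $c_w$ with $|w|$ vertices, which we number from $0$ starting at $u$. The graph is primitive, since it has cycles of lengths $n$ and $n+1$.

Define a homomorphism $\psi:\Theta\to G$ as follows. Label the trunk by any walk. For $M+p\leq j\leq|w|-p$, give vertex $j$ of $c_w$ the label $w(j)$, the letters being also numbered from $0$. Fill the gaps by primitivity. Along $c_w$ this labelling differs from $w$ in at most $M+2p\leq2\eps|w|$ places.

Put $L=\lfloor2^{-k-2}(k+2)^{-2}M\rfloor$. This grows linearly in $n$, whereas $|\Theta|=e^{o(n)}$. For large $n$, proposition \ref{prop:random} gives a $(k,L)$-saturated cover $\phi$ which along each $c_w$ differs from $w$ in at most $3\eps|w|$ places. Let $\cQ$ be the corresponding refinement of $\cP$, so that $[\cQ,\Theta]\subseteq[\cP,G]\cap\cU_k$. An invariant measure of any $T'\in[\cQ,\Theta]$ induces on $\cQ$ a convex combination of the uniform distributions on the cycles $c_w$. Its distribution on $\cP$ is therefore within $4\eps$ of $\rho$.

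It remains to find one pair $(T',f')\in\mathcal N(\cP,4\eps)$ with $T'\in[\cQ,\Theta]$. Define a $\Theta$-coding $g'$ by sending each column once around a cycle $c_w$. Here $w$ is the word of the column if that word is in $\cW$, and otherwise a fixed member of $\cW$ with the same number of letters. Then $\lambda(\phi\circ g'\neq g)<4\eps$. Apply lemma \ref{lem:realize} to $\cQ$, $\Theta$ and $g'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:models}]
For $k\geq2$ and a clopen set $U$, consider the pairs $(T,f)\in\cJ$ such that $T\in\cU_k$ and $|\mu(U)-\mu'(U)|\leq1/k$ for all $T$-invariant probability measures $\mu,\mu'$. By lemma \ref{lem:relative} this set has dense interior. By lemma \ref{lem:realize} and Baire's theorem, some $(T,f)\in\cJ_0$ belongs to all these sets. Then $T$ is a uniquely ergodic model of $S$. Theorem \ref{thm:criterion} applies to it, and in particular shows that it is minimal.
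\end{proof}

\subsection{The Correspondence Theorem}

For $T\in\cT_0$ let $\mu_T$ be its invariant measure, which has no atoms.

\begin{lem}
There is a continuous map $\pi:\cT_0\to\cA$ such that $\pi(T)$ is isomorphic to $(K,T,\mu_T)$.
\end{lem}

\begin{proof}
Regard $K$ as a subset of $[0,1]$. The map $F_T(x)=\mu_T(K\cap[0,x])$ is an isomorphism from $(K,\mu_T)$ to $([0,1],\lambda)$. Set $\pi(T)=F_TTF_T^{-1}$.

Let $T_n\to T$ in $\cT_0$. Every limit point of $\mu_{T_n}$ is $T$-invariant, so $\mu_{T_n}\to\mu_T$. Hence $F_{T_n}U\to F_TU$ in measure for each clopen $U$. For large $n$ we have $T_nU=TU$, and so
\[
\pi(T_n)F_{T_n}U=F_{T_n}TU\longrightarrow F_TTU=\pi(T)F_TU .
\]
It follows that $\pi(T_n)F_TU\to\pi(T)F_TU$. The sets $F_TU$ are dense in the measure algebra, so $\pi(T_n)\to\pi(T)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:corr}]
We follow the scheme of \cite{F,GH}. Since $\cT_0$ is a dense $G_\delta$, we must show that a conjugation-invariant set $\mathcal B\subseteq\cA$ is residual if and only if $\pi^{-1}\mathcal B$ is.

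Suppose that $\mathcal B\supseteq\bigcap_nO_n$, with each $O_n$ open and dense. Let $(V_m)$ be a countable basis of nonempty open subsets of $\cA$, and form the Vaught transform
\[
\mathcal D=\bigcap_{m,n}\ \bigcup_{g\in V_m}g^{-1}O_ng .
\]
This is a dense $G_\delta$. It consists of the $S$ for which $\{g:gSg^{-1}\in\bigcap_nO_n\}$ is residual. So it is conjugation-invariant and contained in $\mathcal B$. Ergodicity and zero entropy are generic in $\cA$, by classical theorems of Halmos and Rohlin, so $\mathcal D$ has a member with both properties. By theorem \ref{thm:models}, the $G_\delta$ set $\pi^{-1}\mathcal D$ is nonempty. It is invariant under topological conjugacy, and hence dense (section \ref{sub:T}). Thus $\pi^{-1}\mathcal B$ is residual.

Conversely, suppose that $\pi^{-1}\mathcal B$ contains a dense $G_\delta$ set $\mathcal R$. The conjugates of the members of $\pi(\mathcal R)$ form an analytic, conjugation-invariant set $\mathcal B'\subseteq\mathcal B$. By the zero-one law of Glasner and King \cite{GK}, a conjugation-invariant subset of $\cA$ with the Baire property is meagre or residual. If $\mathcal B'$ were meagre, then by the first part $\pi^{-1}(\cA\setminus\mathcal B')$ would be residual. But this set is disjoint from $\mathcal R$. So $\mathcal B'$ is residual, and therefore so is $\mathcal B$.
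\end{proof}

\section{Closing Remarks and Questions}\label{sec:closing}

The failure of three-fold mixing in theorem \ref{thm:all} is not forced by the joining properties. Apply theorem \ref{thm:models} to a zero-entropy automorphism which is mixing of all orders, such as the time-one map of a horocycle flow \cite{M}. The invariant measure of the model has full support, so the model is topologically mixing of all orders.

Hochman \cite[section 8]{H} also left open whether the strongly mixing systems form a $G_\delta$ in his space of subshifts. The spacing shifts of Lau and Zame \cite{LZ} show that they do not. For $I\subseteq\mathbb N$, let $X_I$ consist of the binary sequences in which the distance between any two $1$'s belongs to $I$. The map $I\mapsto X_I$ is continuous, and $X_I$ is strongly mixing exactly when $I$ is cofinite. The cofinite sets form a countable dense subset of $2^{\mathbb N}$, which is not a $G_\delta$.

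Proposition \ref{prop:eight} uses eight points. What is the least order at which a meagre exceptional set no longer suffices for the generic system?

Finally, no action of $\Z^r$ has minimal self-joinings of order $2r+2$ \cite[Theorem D]{BDP}. Theorem \ref{thm:main} shows that this bound is sharp for $r=1$. Does order $2r+1$ occur for every $r$?

\begin{thebibliography}{99}

\bibitem{AGW} E.~Akin, E.~Glasner and B.~Weiss. Generically there is but one self homeomorphism of the Cantor set. \emph{Trans. Amer. Math. Soc.}, 360:3613--3630, 2008.

\bibitem{AM} J.~Auslander and N.~Markley. Graphic flows and multiple disjointness. \emph{Trans. Amer. Math. Soc.}, 292:483--499, 1985.

\bibitem{BDP} N.~Bitar, S.~Donoso and S.~Petite. Non-determinism in group actions and topological minimal self-joinings. arXiv:2609.26479, 2026.

\bibitem{dJ} A.~del Junco. On minimal self-joinings in topological dynamics. \emph{Ergodic Theory Dynam. Systems}, 7:211--227, 1987.

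\bibitem{FC} \'A.~Flores-Concha. On generic subsystems of a Smale space. arXiv:2610.40438, 2026.

\bibitem{F} M.~Foreman. Models for measure preserving transformations. \emph{Topology Appl.}, 157:1404--1414, 2010.

\bibitem{GaM} J.-M.~Gambaudo and M.~Martens. Algebraic topology for minimal Cantor sets. \emph{Ann. Henri Poincar\'e}, 7:423--446, 2006.

\bibitem{GH} S.~Gao and A.~Hill. A model for rank one measure preserving transformations. arXiv:1308.2340, 2013.

\bibitem{GK} E.~Glasner and J.~L. King. A zero-one law for dynamical properties. In \emph{Topological dynamics and applications}, Contemp. Math. 215, pages 231--242. Amer. Math. Soc., 1998.

\bibitem{GoM} S.~Goodman and B.~Marcus. Topological mixing of higher degrees. \emph{Proc. Amer. Math. Soc.}, 72:561--565, 1978.

\bibitem{H} M.~Hochman. Genericity in topological dynamics. \emph{Ergodic Theory Dynam. Systems}, 28:125--165, 2008. Numbering follows arXiv:math/0605386.

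\bibitem{HY} W.~Huang and X.~Ye. A note on double minimality. \emph{Commun. Math. Stat.}, 3:57--61, 2015.

\bibitem{KKL} A.~Kanigowski, K.~Kasprzak and M.~Lorenzo-Laguno. IC-rigidity for abelian actions. arXiv:2609.36397, 2026.

\bibitem{K} J.~L. King. A map with topological minimal self-joinings in the sense of del Junco. \emph{Ergodic Theory Dynam. Systems}, 10:745--761, 1990.

\bibitem{LZ} K.~Lau and A.~Zame. On weak mixing of cascades. \emph{Math. Systems Theory}, 6:307--311, 1972/73.

\bibitem{M} B.~Marcus. The horocycle flow is mixing of all degrees. \emph{Invent. Math.}, 46:201--209, 1978.

\bibitem{PS} R.~Pavlov and S.~Schmieding. On the structure of generic subshifts. arXiv:2203.15159, 2022.

\bibitem{R} D.~J. Rudolph. An example of a measure preserving map with minimal self-joinings, and applications. \emph{J. Analyse Math.}, 35:97--122, 1979.

\bibitem{W} B.~Weiss. Multiple recurrence and doubly minimal systems. In \emph{Topological dynamics and applications}, Contemp. Math. 215, pages 189--196. Amer. Math. Soc., 1998.

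\end{thebibliography}

\end{document}
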